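\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{\bf Hardy inequalities of all orders on $\Z^d$\\ from the first order case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta proved that the sharp constant in the Hardy inequality of order $\ell$ on
$\Z^d$ grows like $d^\ell$ as $d\to\infty$. We give a short and elementary proof
of this theorem. The coordinates are divided into blocks, a first order
inequality is applied in each block, and the resulting operator inequalities are
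multiplied together. The same argument gives the leading coefficient $2^\ell$,
found recently by Gupta and by Huang and Ye, with explicit bounds that are
uniform in $\ell$.
\end{abstract}

\section{Introduction}

Let $C_c(\Z^d)$ be the set of complex-valued functions on $\Z^d$ with finite
support, and let $e_1,\dots,e_d$ be the coordinate vectors. The discrete gradient
$Du=(D_1u,\dots,D_du)$ and the discrete Laplacian are
\[
D_ju(n):=u(n)-u(n-e_j),\qquad
\Delta u(n):=\sum_{j=1}^d\big(2u(n)-u(n-e_j)-u(n+e_j)\big).
\]
This note is about the sharp constants in the Hardy-type inequalities
\begin{align}
\sum_{n\in\Z^d}|D(\Delta^ku)(n)|^2&\ge C_1(k,d)\sum_{n\ne0}\frac{|u(n)|^2}{|n|^{4k+2}},
&&k\ge0,\label{odd}\\
\sum_{n\in\Z^d}|\Delta^ku(n)|^2&\ge C_2(k,d)\sum_{n\ne0}\frac{|u(n)|^2}{|n|^{4k}},
&&k\ge1,\label{even}
\end{align}
where $u\in C_c(\Z^d)$, $u(0)=0$, and $|n|$ is the Euclidean norm. The first
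member of each family is the discrete Hardy and the discrete Rellich inequality,
respectively.

Since $\Delta=\sum_jD_j^*D_j$ on $\ell^2(\Z^d)$, both families are cases of
\begin{equation}\label{all}
\ip{\Delta^\ell u}{u}\ge C(\ell,d)\sum_{n\ne0}\frac{|u(n)|^2}{|n|^{2\ell}},
\qquad u\in C_c(\Z^d),\quad u(0)=0.
\end{equation}
Thus, if $C(\ell,d)$ is the sharp constant in \eqref{all}, then
$C_1(k,d)=C(2k+1,d)$ and $C_2(k,d)=C(2k,d)$. We call $\ell$ the \emph{order} of
the inequality.

\subsection{Previous Results}

The first order inequality on $\Z^d$, $d\ge3$, goes back to Rozenblum and
Solomyak \cite{RS}, and Kapitanski and Laptev \cite{KL} proved it with an
explicit constant. Keller, Pinchover and Pogorzelski \cite{KPP} constructed
optimal Hardy weights on graphs from positive supersolutions.

The dependence on the dimension was found by Gupta \cite{G23}. It is the main
result on higher dimensional Hardy inequalities in his thesis
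\cite[Theorems 3.2 and 3.3]{thesis}: for fixed $\ell$ and large $d$, the ratio
$C(\ell,d)/d^\ell$ stays between two positive constants. On $\R^d$ the
corresponding growth is $d^{2\ell}$ \cite{DH}. Gupta's proof passes to the torus
by the Fourier transform. There it establishes weighted Hardy, Hardy--Rellich and
Rellich inequalities, and iterates them.

In 2026, Gupta \cite{G26} and Huang and Ye \cite{HY} showed independently that
$C(\ell,d)/d^\ell\to2^\ell$. Both proofs again take place on the torus. The first
combines a ground state representation and a weighted Bochner identity in a
recursion on $\ell$. The second uses weighted identities of first and second
order, Hoeffding's inequality and a logarithmic Sobolev inequality. Lizama
\cite{L1} then computed two further terms of the expansion, using weighted torus
estimates and a Feshbach--Schur reduction.

\subsection{Our Contributions}

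We prove Gupta's theorem, together with the limit $2^\ell$, directly on the
lattice. A Hardy inequality is an operator inequality $\Delta\ge W$, and in
general such an inequality cannot be raised to the power $\ell$. However,
inequalities between non-negative operators in \emph{different variables} can be
multiplied. In high dimension, almost all terms in the expansion of $\Delta^\ell$
are products of this kind. Hence one unweighted first order inequality yields all
orders at once. No Fourier analysis, second order identity or iteration of
weighted inequalities is needed, and the proof uses no result from the papers
above.

The individual tools are classical. Lemma \ref{lem:first} is an application of
the supersolution method, for which see \cite{KPP} and
\cite[Appendix B]{thesis}. Lemma \ref{lem:blocks} uses the monotonicity of tensor
products of non-negative operators and a case of Maclaurin's inequality
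\cite{HLP}. Applying a Hardy inequality to a few variables at a time and summing
is a familiar device for many-particle inequalities \cite{HHLT}, and the product
structure of the lattice is used for a first order problem with Dirichlet
boundaries in \cite{L2}. The upper bound comes from a test function on the unit
sphere, as in \cite{thesis,G26}. To our knowledge, the new point is the reduction
of order $\ell$ to order one in Lemma \ref{lem:blocks}.

Section \ref{sec:main} contains the statements. Section \ref{sec:first} treats
the first order inequality, and Section \ref{sec:blocks} passes to higher orders.
The proofs are completed in Section \ref{sec:proof}, and Section
\ref{sec:limits} records what the method does not give.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\ell\ge1$ and $d>64\ell$ be integers. Then the sharp constant in
\eqref{all} satisfies
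\begin{equation}\label{bounds}
2d\Big(1-4(\ell/d)^{1/3}\Big)^2\le C(\ell,d)^{1/\ell}\le 2(d+\ell).
\end{equation}
\end{theorem}

Theorems 3.2 and 3.3 of \cite{thesis} follow, with explicit constants.

\begin{corollary}\label{cor:order}
If $d\ge512\ell$, then $(d/2)^\ell\le C(\ell,d)\le(4d)^\ell$. In particular, for
fixed $k$, the constants $C_1(k,d)$ and $C_2(k,d)$ have the exact orders
$d^{2k+1}$ and $d^{2k}$ as $d\to\infty$.
\end{corollary}

So does the sharper form of these theorems proved in \cite{G26,HY}.

\begin{corollary}\label{cor:limit}
For every $\ell\ge1$ we have $\lim_{d\to\infty}C(\ell,d)/d^\ell=2^\ell$.
\end{corollary}

\begin{remark}
The order need not be fixed. By \eqref{bounds}, $C(\ell,d)^{1/\ell}/d\to2$
whenever $\ell/d\to0$.
\end{remark}

\section{Supersolution method}\label{sec:first}

The following inequality will be used in each block. It is important that $u$
need not vanish at the origin.

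\begin{lemma}[First order inequality]\label{lem:first}
Let $m>16$ be an integer and let $a:=2m-8\sqrt m>0$. Then
\begin{equation}\label{first}
\ip{\Delta u}{u}\ge a\sum_{n\in\Z^m}\frac{|u(n)|^2}{1+|n|^2}
\qquad\text{for all }u\in C_c(\Z^m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be a positive function on $\Z^m$. For neighbouring points $x,y$,
the arithmetic-geometric mean inequality gives
\[
|u(x)-u(y)|^2\ge\Big(1-\frac{\varphi(y)}{\varphi(x)}\Big)|u(x)|^2
+\Big(1-\frac{\varphi(x)}{\varphi(y)}\Big)|u(y)|^2.
\]
Summing over the edges, we get
$\ip{\Delta u}{u}\ge\sum_n(\Delta\varphi/\varphi)(n)\,|u(n)|^2$.

Take $\varphi(n):=1/(\varepsilon+|n|^2)$ with $\varepsilon:=2/\sqrt m$. Fix $n$
and put $s:=1+\varepsilon+|n|^2$. Then $\varphi(n)=1/(s-1)$ and
$\varphi(n\pm e_j)=1/(s\pm2n_j)$, so
\[
\frac{\Delta\varphi(n)}{\varphi(n)}
=\sum_{j=1}^m\Big(2-\frac{2s(s-1)}{s^2-4n_j^2}\Big)
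=\sum_{j=1}^m\frac{2s-8n_j^2}{s^2-4n_j^2}.
\]
Since $s^2\ge4(1+\varepsilon)|n|^2$, every denominator lies between
$\varepsilon s^2/(1+\varepsilon)$ and $s^2$. Using also $|n|^2\le s$, we obtain
\[
\frac{\Delta\varphi(n)}{\varphi(n)}
\ge\frac{2m}{s}-\frac{8(1+\varepsilon)|n|^2}{\varepsilon s^2}
\ge\frac{2m-4\sqrt m-8}{s}.
\]
The last numerator exceeds $2m-4\sqrt m-16=(1+\varepsilon)a$, while
$s\le(1+\varepsilon)(1+|n|^2)$. Hence $\Delta\varphi/\varphi\ge a/(1+|n|^2)$.
\end{proof}

\section{Higher order Hardy inequalities}\label{sec:blocks}

All operators in this section are bounded and self-adjoint. A product of
commuting non-negative operators is non-negative, because $AB=A^{1/2}BA^{1/2}$
when $A\ge0$ commutes with $B$.

\begin{lemma}[Reduction to first order]\label{lem:blocks}
Suppose that \eqref{first} holds on $\Z^m$ with some constant $a>0$. Let
$N\ge\ell\ge1$ and $d\ge mN$ be integers. Then, for all $u\in C_c(\Z^d)$,
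\begin{equation}\label{blocks}
\ip{\Delta^\ell u}{u}\ge a^\ell\,N(N-1)\cdots(N-\ell+1)
\sum_{n\in\Z^d}\frac{|u(n)|^2}{(1+|n|^2/N)^\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Write $n=(n^{(0)},n^{(1)},\dots,n^{(N)})$, where $n^{(1)},\dots,n^{(N)}\in\Z^m$
and $n^{(0)}$ consists of the remaining $d-mN$ coordinates. Let $L_i$ be the
Laplacian in the variable $n^{(i)}$, with $L_0=0$ if $d=mN$. For $1\le i\le N$,
let $W_i$ be multiplication by
\[
w_i(n):=\frac{a}{1+|n^{(i)}|^2}.
\]
Applying \eqref{first} in the variable $n^{(i)}$ and summing over the other
variables shows that $L_i\ge W_i\ge0$ on $C_c(\Z^d)$, and hence on
$\ell^2(\Z^d)$. Operators with different indices act on different variables, so
they commute.

Let $I$ be the set of ordered $\ell$-tuples of distinct elements of
$\{1,\dots,N\}$, so that $|I|=N(N-1)\cdots(N-\ell+1)$. Every term in the
expansion of $\Delta^\ell=(L_0+\dots+L_N)^\ell$ is non-negative. Keeping only the
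terms indexed by $I$, we find
\begin{equation}\label{product}
\Delta^\ell\ \ge\ \sum_{(i_1,\dots,i_\ell)\in I}L_{i_1}\cdots L_{i_\ell}
\ \ge\ \sum_{(i_1,\dots,i_\ell)\in I}W_{i_1}\cdots W_{i_\ell}.
\end{equation}
The second inequality holds because
\[
L_{i_1}\cdots L_{i_\ell}-W_{i_1}\cdots W_{i_\ell}
=\sum_{r=1}^\ell W_{i_1}\cdots W_{i_{r-1}}\,(L_{i_r}-W_{i_r})\,
L_{i_{r+1}}\cdots L_{i_\ell},
\]
and each summand is a product of non-negative operators in different variables.

The right side of \eqref{product} is multiplication by a function, which we
estimate pointwise. Each index occurs in exactly $\ell|I|/N$ of the tuples. Two
applications of the arithmetic-geometric mean inequality therefore give
\[
\frac1{|I|}\sum_{(i_1,\dots,i_\ell)\in I}w_{i_1}\cdots w_{i_\ell}
\ge(w_1\cdots w_N)^{\ell/N}
\ge a^\ell\Big(\frac1N\sum_{i=1}^N\big(1+|n^{(i)}|^2\big)\Big)^{-\ell}
\ge\frac{a^\ell}{(1+|n|^2/N)^\ell}.\qedhere
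\]
\end{proof}

\section{Proof of the Main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the lower bound. Let $m>16$, $N\ge\ell$ and $mN\le d$. If $n\ne0$,
then $1+|n|^2/N\le(1+1/N)|n|^2$. Also $(N-\ell+1)/(1+1/N)\ge N-\ell$. Hence
Lemmas \ref{lem:first} and \ref{lem:blocks} give
\begin{equation}\label{lower}
C(\ell,d)^{1/\ell}\ge(2m-8\sqrt m)(N-\ell).
\end{equation}
Put $t:=(\ell/d)^{1/3}<1/4$, and choose $m:=\lceil t^{-2}\rceil$ and
$N:=\lfloor d/m\rfloor$. Then $16<t^{-2}\le m\le2t^{-2}$, so
\[
2m-8\sqrt m\ge2m(1-4t),\qquad
N-\ell\ge\frac dm-2\ell=\frac dm(1-2mt^3)\ge\frac dm(1-4t)>0.
\]
Thus the choice is admissible, and \eqref{lower} yields
$C(\ell,d)^{1/\ell}\ge2d(1-4t)^2$.

For the upper bound, test \eqref{all} with the indicator function of the point
$e_1$. This bounds $C(\ell,d)$ by the diagonal entry of $\Delta^\ell$, which is
the constant term of $\big(\sum_j(2-z_j-z_j^{-1})\big)^\ell$. The constant term
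of $(2-z-z^{-1})^k$ is
\[
\binom{2k}{k}=\prod_{i=1}^k\frac{2(2i-1)}{i}\le\prod_{i=1}^k2i=2^kk!.
\]
By the multinomial theorem,
\[
C(\ell,d)\le\sum_{k_1+\dots+k_d=\ell}\frac{\ell!}{k_1!\cdots k_d!}
\prod_{j=1}^d\binom{2k_j}{k_j}
\le2^\ell\,\ell!\binom{d+\ell-1}{\ell}\le2^\ell(d+\ell)^\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:order} and \ref{cor:limit}]
If $d\ge512\ell$, then the left side of \eqref{bounds} is at least $d/2$ and the
right side is at most $4d$. For fixed $\ell$, both sides divided by $d$ tend to
$2$ as $d\to\infty$.
\end{proof}

\begin{remark}
Inequality \eqref{blocks} also shows how the growth $d^\ell$ is related to the
Euclidean growth $d^{2\ell}$. Let $d\ge50\ell$, and take $m=25$, $a=10$ and
$N=\lfloor d/25\rfloor$. Then $N-\ell\ge N/2$ and $d/50\le N\le d$, so
\[
\ip{\Delta^\ell u}{u}\ge\sum_{n\in\Z^d}
\Big(\frac{d^2}{500\,(d+|n|^2)}\Big)^\ell|u(n)|^2
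\qquad\text{for all }u\in C_c(\Z^d).
\]
This weight is of size $d^\ell$ on the unit sphere, and of the Euclidean size
$d^{2\ell}|n|^{-2\ell}$ once $|n|^2\ge d$.
\end{remark}

\section{Limitations of the Method}\label{sec:limits}

The argument needs room for at least $\ell$ blocks. This costs nothing as
$d\to\infty$, but Theorem \ref{thm:main} does not cover the whole range
$d>2\ell$, in which \cite{G26} gives recursively defined lower bounds. For fixed
$\ell$, the relative error in our lower bound is $O(d^{-1/3})$, whereas
$C(\ell,d)=(2d)^\ell(1+O(1/d))$ by \cite{L1}. Finally, we make no claim about the
auxiliary inequalities on the torus in \cite{thesis,G26,HY}, which the proof
bypasses.

\end{document}
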